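\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{repMaslov}{Theorem \ref{thm:maslov}}
\newtheorem*{repHam}{Theorem \ref{thm:ham}}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hyp}{\mathbb H^{n+1}}
\newcommand{\G}{\mathbb G_{n+1}}
\newcommand{\Gr}{\mathcal G_\rho}
\newcommand{\Mt}{\widetilde M}
\newcommand{\p}{\mathrm p}
\newcommand{\Hb}{\overline{\mathrm H}}
\newcommand{\I}{\mathrm I}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\inner}[1]{\langle #1\rangle}

\title[Equivariant Gauss maps through the light cone]
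{Equivariant Gauss maps in hyperbolic space\\ through the light cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
El Emam and Seppi proved that an equivariant Riemannian Lagrangian immersion into the
space of geodesics of $\Hyp$ comes from an equivariant hypersurface exactly when its
Maslov class is zero. We give a short self-contained proof. Once a unit tangent vector
is written as a pair of null vectors, the theorem reduces to differentiating a
determinant. The same description identifies the relevant quotient for a
nearly-Fuchsian group with a cotangent bundle, where their Hamiltonian characterization
is realized by a translation along the fibers.
\end{abstract}

\maketitle

\section{Introduction}

It is classical that the normal geodesics of a hypersurface form a Lagrangian family,
and that this family determines the hypersurface up to parallel displacement. A group
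preserving the family may, however, permute the parallel hypersurfaces without
preserving any of them. Part III of El Emam's thesis \cite{EE}, based on joint work with
Seppi \cite{ES}, determines when an invariant hypersurface exists, for hypersurfaces of
$\Hyp$ with \emph{small principal curvatures}, that is, with principal curvatures in
$(-1,1)$.

In this paper we give a simpler proof of that characterization, in full generality
(Theorem \ref{thm:maslov}). We also treat its companion for closed manifolds
(Theorem \ref{thm:ham}), whose ambient space needs a correction. Part II of the thesis,
on holomorphic Riemannian space forms, is a separate subject and is not discussed here.

\subsection{Equivariant integrability}

The space $\G$ of oriented geodesics of $\Hyp$ has an invariant para-K\"ahler structure
$(g,J,\Omega)$, recalled in Section \ref{sec:space}. Let $M$ be a connected
$n$-manifold, let $\rho\colon\pi_1(M)\to\Isom(\Hyp)$ be a representation and let
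$G\colon\Mt\to\G$ be a $\rho$-equivariant immersion. We call $G$
\begin{itemize}
\item \emph{Riemannian} if $G^*g$ is positive definite;
\item \emph{Lagrangian} if $G^*\Omega=0$;
\item \emph{$\rho$-integrable} if some $\rho$-equivariant immersion $\Mt\to\Hyp$ has $G$
as its Gauss map.
\end{itemize}
When $G$ is Riemannian and Lagrangian, with mean curvature vector $\Hb$, the $1$-form
$G^*(\Omega(\Hb,\cdot))$ is closed and $\pi_1(M)$-invariant. Its class
$\mu_G\in H^1_{dR}(M,\R)$ is the \emph{Maslov class}.

\begin{repMaslov}[El Emam--Seppi]
A $\rho$-equivariant immersion $G\colon\Mt\to\G$ that is Riemannian and Lagrangian is
$\rho$-integrable precisely when $\mu_G=0$.
\end{repMaslov}

The proof in \cite[Chapter 10]{EE} and \cite{ES} has three ingredients. The first is the
curvature of the bundle $T^1\Hyp\to\G$, computed case by case with the help of model
hypersurfaces. The second is the formula
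\begin{equation}\label{eq:old}
G^*(\Omega(\Hb,\cdot))=d\Big(\frac1n\sum_{i=1}^n\operatorname{arctanh}\lambda_i\Big)
\end{equation}
for the Gauss map of a hypersurface with principal curvatures $\lambda_i$. It is
obtained by describing the Levi-Civita connection of $\G$ and applying the Codazzi
equation in a principal frame. The third is the evolution of the $\lambda_i$ along
parallel hypersurfaces. Formula \eqref{eq:old} goes back to Palmer \cite{Pa} for the
sphere, and to Anciaux \cite{An} for other space forms. Anciaux derives it by
identifying the second fundamental form of $G$ with the covariant derivative of that of
the hypersurface.

We replace the hypersurface $\sigma$ and its normal $\nu$ by the null vectors
$a=\sigma+\nu$ and $b=\sigma-\nu$. The curvature of the bundle is then the exterior
derivative of $\frac12\inner{da,b}$. The differentials $da$ and $db$ map onto the same
$n$-plane, and Jacobi's formula shows that
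\[
\kappa=\frac1{2n}\log\det\big(db\circ(da)^{-1}\big)
\]
is a primitive of $G^*(\Omega(\Hb,\cdot))$. Parallel displacement multiplies $a$ and $b$
by $e^t$ and $e^{-t}$, so it subtracts $t$ from $\kappa$. The proof needs no shape
operator, Codazzi equation or principal frame, and no Levi-Civita connection is
computed.

Using a primitive that shifts under parallel displacement to detect equivariance is the
idea of \cite{EE,ES}, and we keep it. The map $\sigma+\nu$ is familiar from the study of
envelopes of horospheres \cite{Ep,EGM}. That the Lagrangian angle in split signature is
the logarithm of a ratio of two volumes is known from special Lagrangian geometry and
optimal transport \cite{Wa,KMW,HL}. Our contribution is to observe that $a$ and $b$
provide these two volumes, and that the whole argument can be carried out with them.

\subsection{Nearly-Fuchsian representations}

Suppose now that $M$ is closed and that $\rho$ is \emph{nearly-Fuchsian}, meaning that
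some $\rho$-equivariant immersion $\Mt\to\Hyp$ has small principal curvatures. The
complement of the limit set in $\partial\Hyp$ then has two components $D_+$ and $D_-$.
Let $\Gr^+$ be the quotient by $\pi_1(M)$ of the set of geodesics ending in $D_+$.

\begin{repHam}
Let $M$ be closed, let $\rho$ be nearly-Fuchsian, and let
$\mathcal L,\mathcal L'\subset\Gr^+$ be Riemannian submanifolds, with $\mathcal L$
$\rho$-integrable. Then $\mathcal L'$ is $\rho$-integrable if and only if some
$\Phi\in\Ham_c(\Gr^+,\Omega)$ maps $\mathcal L$ onto $\mathcal L'$.
\end{repHam}

The argument of \cite[Chapter 11]{EE} interpolates between two hypersurfaces through
convex ones, computes a Lagrangian flux, and extends the resulting isotopy. We show
instead that $\Gr^+$ is $T^*M$, with $\mathcal L$ as the zero section and an integrable
$\mathcal L'$ as the graph of an exact form $du$. Translation by $du$ then finishes the
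proof. This is an equivariant version of the known identification of the space of
geodesics with the cotangent bundle of the sphere at infinity; see Ferrand \cite{Fe}.

In \cite{EE} this second theorem is stated in a larger quotient $\Gr$, which also
contains the geodesics starting in $D_-$. That space is not Hausdorff. Its open subset
$\Gr^+$ contains all the Riemannian $\rho$-integrable submanifolds, as well as the
isotopy constructed in \cite{EE}. We do not claim that $\Phi$ extends to $\Gr$; see
Remark \ref{rmk:hausdorff}. Theorem \ref{thm:maslov} is not affected by this point.

\medskip
The paper has the following structure.
\begin{itemize}
\item Section \ref{sec:space} describes $\G$ and Gauss maps by pairs of null vectors.
\item Section \ref{sec:maslov} proves Theorem \ref{thm:maslov}.
\item Section \ref{sec:ham} proves Theorem \ref{thm:ham}, using only
Section \ref{sec:space}.
\end{itemize}

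\section{The space of geodesics and the Gauss map}\label{sec:space}

In this section we recall the structure of $\G$ defined in \cite[Section 5.2]{EE} and
make a linear change of variables in it.

\subsection{The para-K\"ahler structure}

We use the hyperboloid model $\Hyp\subset\R^{n+1,1}$, and view $\partial\Hyp$ as the set
of rays $[z]$ of future null vectors. Let $\p\colon T^1\Hyp\to\G$ send $(x,v)$ to the
geodesic through $x$ with velocity $v$. The subspace $E=\{x,v\}^\perp$ is positive
definite of dimension $n$, and $d\p$ identifies $E\oplus E$ with $T_{\p(x,v)}\G$. For
$X=(\dot x,\dot v)\in E\oplus E$ one sets
\[
g(X,X)=\inner{\dot x,\dot x}-\inner{\dot v,\dot v},\qquad
JX=(\dot v,\dot x),\qquad \Omega=g(\cdot,J\cdot).
\]

From now on we use the variables $a=x+v$ and $b=x-v$, in which
\[
T^1\Hyp=\{(a,b)\mid a,b\text{ future null},\ \inner{a,b}=-2\}.
\]
The geodesic $\ell=\p(a,b)$ goes from $\ell^-=[b]$ to $\ell^+=[a]$. The fibers of $\p$
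are the orbits of the geodesic flow $\varphi_t(a,b)=(e^ta,e^{-t}b)$. We have
$E=\{a,b\}^\perp$, and for $X=(\dot a,\dot b)\in E\oplus E$,
\[
g(X,X)=\inner{\dot a,\dot b},\qquad JX=(\dot a,-\dot b).
\]
These expressions are invariant under $\varphi_t$ and under $\Isom(\Hyp)$. So is the
$1$-form
\[
\theta=\tfrac12\inner{da,b}=-\inner{dx,v}.
\]

\begin{Lemma}\label{lem:identities}
Let $X_1=(\dot a_1,\dot b_1)$ and $X_2=(\dot a_2,\dot b_2)$ be tangent to $T^1\Hyp$ at
the same point. Then
\begin{equation}\label{eq:basic}
\inner{\dot a_1,\dot b_2}=(\p^*g-\p^*\Omega+2\,\theta\otimes\theta)(X_1,X_2).
\end{equation}
In particular $d\theta=\p^*\Omega$. Moreover, for any smooth map $\zeta$ into $T^1\Hyp$
and any smooth function $u$ on its domain,
\begin{equation}\label{eq:gauge}
(\varphi_u\zeta)^*\theta=\zeta^*\theta-du.
\end{equation}
\end{Lemma}

\begin{proof}
Write $X_i=(w_i+t_ia,\,w_i'-t_ib)$ with $w_i,w_i'\in E$. Then $\theta(X_i)=-t_i$ and
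$\inner{\dot a_1,\dot b_2}=\inner{w_1,w_2'}+2t_1t_2$. By definition, the symmetric and
skew parts of $\inner{w_1,w_2'}$ are $\p^*g$ and $-\p^*\Omega$. This is
\eqref{eq:basic}. Its skew part gives $d\theta=\p^*\Omega$, since
$d\theta(X_1,X_2)=\frac12(\inner{\dot a_2,\dot b_1}-\inner{\dot a_1,\dot b_2})$.
Finally, $\frac12\inner{d(e^ua),e^{-u}b}=\frac12\inner{da,b}-du$.
\end{proof}

\subsection{Gauss maps and horizontal lifts}

\begin{Def}
A smooth map $G\colon\Mt\to\G$ is a \emph{Gauss map} of an immersion
$\sigma\colon\Mt\to\Hyp$ if, for all $m$, the geodesic $G(m)$ passes through $\sigma(m)$
orthogonally to the image of $d_m\sigma$. A \emph{lift} of $G$ is a smooth map
$\zeta=(a,b)\colon\Mt\to T^1\Hyp$ with $\p\circ\zeta=G$. It is \emph{horizontal} if
$\zeta^*\theta=0$.
\end{Def}

An immersion has two Gauss maps, one for each orientation of $\Mt$. As in \cite{EE},
either is allowed in the definition of $\rho$-integrability.

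\begin{Lemma}\label{lem:lifts}
A Gauss map of an immersion $\sigma$ is Riemannian if and only if $\sigma$ has small
principal curvatures. For a Riemannian immersion $G\colon\Mt\to\G$ the following hold.
\begin{enumerate}
\item If $(a,b)$ is a horizontal lift of $G$, then $d_ma$ and $d_mb$ are isomorphisms
from $T_m\Mt$ to $E=\{a(m),b(m)\}^\perp$, for every $m$.
\item If $G$ is $\rho$-equivariant, it is $\rho$-integrable if and only if it has a
$\rho$-equivariant horizontal lift.
\item If $G$ is Lagrangian, it has a horizontal lift $\zeta$, and its horizontal lifts
are exactly the maps $\varphi_t\zeta$ with $t\in\R$.
\end{enumerate}
\end{Lemma}

\begin{proof}
A lift of $G$ amounts to a choice of a point $\sigma(m)$ on each $G(m)$: it is
$(a,b)=(\sigma+\nu,\sigma-\nu)$, where $\nu(m)$ is the velocity of $G(m)$ at
$\sigma(m)$. The lift is horizontal if and only if $\inner{d\sigma,\nu}=0$. In that case
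$da$ and $db$ take values in $E$, and
\[
G^*g(X,X)=\inner{da(X),db(X)}=|d\sigma(X)|^2-|d\nu(X)|^2.
\]
This proves the first assertion. If $G$ is Riemannian, the same identity forces $da$,
$db$ and $d\sigma$ to be injective. Hence (1) holds, and horizontal lifts of $G$
correspond to immersions $\sigma$ with Gauss map $G$. When $G$ is equivariant, $\sigma$
is equivariant exactly when the lift is, which gives (2).

For (3), take any lift $\zeta_0$, for instance the one for which $a$ has last coordinate
$1$. Since $d(\zeta_0^*\theta)=G^*\Omega=0$, the form $\zeta_0^*\theta$ has a primitive
on $\Mt$, unique up to a constant. By \eqref{eq:gauge}, $\varphi_u\zeta_0$ is horizontal
if and only if $u$ is such a primitive.
\end{proof}

\section{Equivariant integrability and the Maslov class}\label{sec:maslov}

The aim of this section is the following result, in which $M$ is any connected
$n$-manifold and $\rho\colon\pi_1(M)\to\Isom(\Hyp)$ is any representation.

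\begin{Theorem}\label{thm:maslov}
A $\rho$-equivariant immersion $G\colon\Mt\to\G$ that is Riemannian and Lagrangian is
$\rho$-integrable precisely when $\mu_G=0$.
\end{Theorem}

\subsection{The mean curvature as the derivative of a determinant}

Let $\overline\II$ be the second fundamental form of $G$, let $h=G^*g$, and let
$\Hb=\frac1n\operatorname{tr}_h\overline\II$. We use the standard first variation
formula: if $G_s$ is a variation of $G$ whose velocity $V$ at $s=0$ is normal to $G$,
then the derivative of $G_s^*g$ at $s=0$ is $\dot h=-2g(\overline\II,V)$. Thus
\begin{equation}\label{eq:variation}
\operatorname{tr}_h\dot h=-2n\,g(\Hb,V).
\end{equation}

\begin{Prop}\label{prop:kappa}
Let $\zeta=(a,b)$ be a horizontal lift of a Riemannian Lagrangian immersion
$G\colon\Mt\to\G$. Then the function
\[
\kappa_\zeta=\frac1{2n}\log\big|\det\big(db\circ(da)^{-1}\colon E\to E\big)\big|
\]
satisfies $d\kappa_\zeta=G^*(\Omega(\Hb,\cdot))$.
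\end{Prop}

\begin{proof}
We work in local coordinates. Subscripts on $a$, $b$ and $G$ denote partial derivatives,
and repeated indices are summed. By \eqref{eq:basic}, $h_{ij}=\inner{a_i,b_j}$.

By Lemma \ref{lem:lifts}(1), $A=(a,b,a_1,\dots,a_n)$ and $B=(a,b,b_1,\dots,b_n)$ are
bases of $\R^{n+1,1}$, and $2n\kappa_\zeta=\log|\det B|-\log|\det A|$. The basis dual to
$A$ consists of the linear forms $-\frac12\inner{\cdot,b}$, $-\frac12\inner{\cdot,a}$
and $h^{ij}\inner{\cdot,b_j}$. Since $a_k,b_k\in E$, Jacobi's formula
$\partial_k\log|\det A|=\operatorname{tr}(A^{-1}\partial_kA)$ reads
$\partial_k\log|\det A|=h^{ij}\inner{a_{ik},b_j}$. The same computation for $B$ gives
\begin{equation}\label{eq:jacobi}
2n\,\partial_k\kappa_\zeta=h^{ij}\big(\inner{a_i,b_{jk}}-\inner{a_{ik},b_j}\big).
\end{equation}

Now fix $k$. The vector $(a_k,-b_k)\in E\oplus E$ is tangent to $T^1\Hyp$, so it is
locally the velocity of a variation $\zeta_s=(a^s,b^s)$ of $\zeta$. The velocity of
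$\p\circ\zeta_s$ is $JG_k$, which is normal to $G$ because
$g(G_i,JG_k)=\Omega(G_i,G_k)=0$. As $\zeta_s^*\theta=O(s)$, Equation \eqref{eq:basic}
shows that the metric induced by $\p\circ\zeta_s$ is the symmetric part of
$\inner{a^s_i,b^s_j}$, up to $O(s^2)$. Therefore \eqref{eq:variation} becomes
\[
h^{ij}\big(\inner{a_{ik},b_j}-\inner{a_i,b_{jk}}\big)
=-2n\,g(\Hb,JG_k)=-2n\,\Omega(\Hb,G_k).
\]
Comparing with \eqref{eq:jacobi}, we obtain $\partial_k\kappa_\zeta=\Omega(\Hb,G_k)$.
\end{proof}

\subsection{Proof of the characterization}

\begin{proof}[Proof of Theorem \ref{thm:maslov}]
The form $\eta=G^*(\Omega(\Hb,\cdot))$ is $\pi_1(M)$-invariant because $G$ is
equivariant. It is exact on $\Mt$ by Lemma \ref{lem:lifts}(3) and
Proposition \ref{prop:kappa}. So $\mu_G$ is well defined, and it vanishes if and only if
$\eta$ has a $\pi_1(M)$-invariant primitive.

Replacing $(a,b)$ by $(e^ta,e^{-t}b)$ multiplies $db\circ(da)^{-1}$ by $e^{-2t}$, hence
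$\kappa_{\varphi_t\zeta}=\kappa_\zeta-t$. It follows that $\zeta\mapsto\kappa_\zeta$ is
a bijection from the horizontal lifts of $G$ to the primitives of $\eta$.

If $\zeta$ is a horizontal lift and $\alpha\in\pi_1(M)$, then
$\rho(\alpha)^{-1}\circ\zeta\circ\alpha$ is a horizontal lift too. The corresponding
primitive is $\kappa_\zeta\circ\alpha$, since conjugation by $\rho(\alpha)$ preserves
determinants. Thus $\zeta$ is $\rho$-equivariant if and only if $\kappa_\zeta$ is
$\pi_1(M)$-invariant, and Lemma \ref{lem:lifts}(2) concludes the proof.
\end{proof}

\begin{Remark}
The bijection also gives
$\rho(\alpha)\circ\zeta\circ\alpha^{-1}=\varphi_t\zeta$ with $t=\int_\alpha\mu_G$, which
is the holonomy formula of \cite[Chapter 10]{EE}. The eigenvalues of
$db\circ(da)^{-1}$ are $(1+\lambda_i)/(1-\lambda_i)$, so Proposition \ref{prop:kappa}
recovers \eqref{eq:old}.
\end{Remark}

\section{Nearly-Fuchsian representations and Hamiltonian symplectomorphisms}
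\label{sec:ham}

In this section $M$ is closed and $\rho$ is nearly-Fuchsian. The \emph{limit set}
$\Lambda$ is the set of accumulation points in $\partial\Hyp$ of an orbit of
$\rho(\pi_1(M))$ in $\Hyp$. We write $G^\pm(m)=G(m)^\pm$ for the endpoints of $G(m)$.

\subsection{The space $\Gr^+$}

The following fact is due to Epstein \cite{Ep} in dimension three; see
\cite[Chapter 9]{EE} for all dimensions. We include a short proof by convexity, in the
manner of Davalo \cite{Da}.

\begin{Prop}\label{prop:endpoints}
If $G\colon\Mt\to\G$ is Riemannian and $\rho$-integrable, then $G^+$ and $G^-$ are
diffeomorphisms onto disjoint open sets whose union is $\partial\Hyp\setminus\Lambda$.
\end{Prop}

\begin{proof}
Let $(a,b)=(\sigma+\nu,\sigma-\nu)$ be an equivariant horizontal lift of $G$, and let
$\I$ and $\II$ be the fundamental forms of $\sigma$. By Lemma \ref{lem:lifts}, $\sigma$
has small principal curvatures, and $G^+=[a]$ and $G^-=[b]$ are local diffeomorphisms.
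Since $M$ is closed, $\I$ is complete and $\Lambda$ is the accumulation set of
$\sigma(\Mt)$ in $\partial\Hyp$.

For $z$ future null or future timelike, let $f_z=-\inner{\sigma,z}>0$. Decomposing $z$
along $\sigma$, $\nu$ and $E$, and using $\operatorname{Hess}\sigma=\I\,\sigma+\II\,\nu$,
we get
\[
f_z^2=\inner{\nu,z}^2+|df_z|^2-\inner{z,z},\qquad
\operatorname{Hess}f_z=f_z\,\I-\inner{\nu,z}\,\II.
\]
Hence $|\inner{\nu,z}|\le f_z$, and $\operatorname{Hess}f_z$ is positive definite.
Restricting $f_z$ to the geodesics issuing from a critical point, we see that if such a
point exists then it is unique, it is the minimum, and $f_z$ is proper. For
$z=\sigma(m)$ the point $m$ is critical, so $\sigma$ is proper.

For $z$ null, $m$ is critical for $f_z$ if and only if $z\in E^\perp$, that is,
$[z]\in\{G^+(m),G^-(m)\}$. By uniqueness, $G^+$ and $G^-$ are injective and have
disjoint images. Let $D$ be the union of these images.

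If $[z]\notin\Lambda$, every horoball $\{-\inner{\cdot,z}\le C\}$ meets $\sigma(\Mt)$ in
a bounded set, because it accumulates only at $[z]$. As $\sigma$ is proper, $f_z$ has a
minimum, and so $[z]\in D$.

If $[z]\in\Lambda$, choose $\sigma(m_k)=(\sinh(r_k)e_k,\cosh(r_k))$ tending to $[z]$,
with $e_k\in\mathbb S^n$ and $r_k\to+\infty$. After rescaling $z$, the vectors
$z_k=(e_k,1)$ tend to $z$, and $\inf f_{z_k}\le f_{z_k}(m_k)=e^{-r_k}\to0$. On the open
cone over $D$, however, $\min f_{z'}$ is a positive continuous function of $z'$, being
attained at $(G^\pm)^{-1}([z'])$. So $[z]\notin D$.
\end{proof}

Thus $\partial\Hyp\setminus\Lambda$ has two components, which we label $D_+$ and $D_-$
in either order. On each of them the action of $\pi_1(M)$ is conjugate to the action on
$\Mt$. Consequently $\pi_1(M)$ acts freely and properly discontinuously on
\[
U_+=\{\ell\in\G\mid\ell^+\in D_+\},
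\]
and $\Gr^+=U_+/\pi_1(M)$ inherits $g$, $J$ and $\Omega$.

\begin{Def}
A submanifold of $\Gr^+$ is \emph{$\rho$-integrable} if it is the image of an embedding
of $M$ induced by a $\rho$-integrable immersion $\Mt\to U_+$. The group
$\Ham_c(\Gr^+,\Omega)$ consists of the time-one maps of the isotopies $\Phi_s$ generated
by vector fields $X_s$ with $\Omega(X_s,\cdot)=dF_s$, where $F$ is smooth and compactly
supported on $\Gr^+\times[0,1]$.
\end{Def}

\begin{Theorem}\label{thm:ham}
Let $M$ be closed, let $\rho$ be nearly-Fuchsian, and let
$\mathcal L,\mathcal L'\subset\Gr^+$ be Riemannian submanifolds, with $\mathcal L$
$\rho$-integrable. Then $\mathcal L'$ is $\rho$-integrable if and only if some
$\Phi\in\Ham_c(\Gr^+,\Omega)$ maps $\mathcal L$ onto $\mathcal L'$.
\end{Theorem}

\subsection{$\Gr^+$ as a cotangent bundle}

Let $G\colon\Mt\to U_+$ be a $\rho$-integrable immersion inducing $\mathcal L$, and let
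$\zeta=(a,b)$ be an equivariant horizontal lift. By Proposition \ref{prop:endpoints},
$G^+$ is a diffeomorphism onto $D_+$. For $\ell\in U_+$, let $m=(G^+)^{-1}(\ell^+)$, let
$\tau(\ell)=(a(m),b')$ be the unique point of $\p^{-1}(\ell)$ with first entry $a(m)$,
and set
\[
\Theta(\ell)=\tfrac12\inner{d_ma,b'}\in T_m^*\Mt.
\]
We denote by $\lambda$ the tautological $1$-form of a cotangent bundle.

\begin{Prop}\label{prop:cotangent}
The map $\Theta\colon U_+\to T^*\Mt$ is an equivariant diffeomorphism, and
$\Theta^*\lambda=\tau^*\theta$. It induces a symplectomorphism
$(\Gr^+,\Omega)\to(T^*M,d\lambda)$ taking $\mathcal L$ to the zero section.
\end{Prop}

\begin{proof}
The null vectors $b'$ with $\inner{a(m),b'}=-2$ are exactly the vectors
\[
b'=b(m)+w+\tfrac14\inner{w,w}\,a(m),\qquad w\in E.
\]
So the pairs $(m,w)$ parametrize $U_+$, with $w=0$ corresponding to $G(m)$. In these
terms $\Theta=\frac12\inner{d_ma,w}$, which is a vector bundle isomorphism by
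Lemma \ref{lem:lifts}(1). The maps $\tau$ and $\Theta$ are equivariant because $a$ is.
On a tangent vector to $U_+$ projecting to $\dot m$, both $\Theta^*\lambda$ and
$\tau^*\theta$ take the value $\frac12\inner{d_ma(\dot m),b'}$. Finally,
$\Theta^*d\lambda=\tau^*\p^*\Omega=\Omega$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ham}}

\begin{proof}[Proof of the ``if'' part]
Let $\Phi_s$ be generated by $F_s$, with $\Phi_1(\mathcal L)=\mathcal L'$. Lifting the
isotopy of $\mathcal L$ to the cover $U_+$ gives $\rho$-equivariant embeddings $G_s$,
where $G_0=G$ and $G_1$ induces $\mathcal L'$. Let $\zeta_s$ be the lifts of $G_s$
determined by $\zeta_0=\zeta$ and $\theta(\partial_s\zeta_s)=0$. They exist and are
unique by \eqref{eq:gauge}, and they are equivariant by uniqueness. By Cartan's formula
and $d\theta=\p^*\Omega$,
\[
\partial_s(\zeta_s^*\theta)=\Omega(\partial_sG_s,dG_s(\cdot))=d(F_s\circ G_s),
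\]
where $F_s$ is viewed as an invariant function on $U_+$. Hence $\zeta_1^*\theta=du$ for
the $\pi_1(M)$-invariant function $u=\int_0^1F_s\circ G_s\,ds$. By \eqref{eq:gauge},
$\varphi_u\zeta_1$ is an equivariant horizontal lift of $G_1$. As $G_1$ is Riemannian,
it is $\rho$-integrable by Lemma \ref{lem:lifts}(2).
\end{proof}

\begin{proof}[Proof of the ``only if'' part]
Let $G'\colon\Mt\to U_+$ be a $\rho$-integrable immersion inducing $\mathcal L'$. By
Proposition \ref{prop:endpoints}, $(G')^+$ is a diffeomorphism onto $D_+$. After an
equivariant reparametrization we may assume $(G')^+=G^+$, so that $\beta=\Theta\circ G'$
is a section of $T^*\Mt$.

The lift $\tau\circ G'$ of $G'$ is equivariant. An equivariant horizontal lift of $G'$
therefore has the form $\varphi_u(\tau\circ G')$ with $u$ a $\pi_1(M)$-invariant
function. By \eqref{eq:gauge} and Proposition \ref{prop:cotangent},
\[
du=(\tau\circ G')^*\theta=\beta^*\lambda=\beta.
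\]
Thus $\mathcal L'$ is the graph of $du$ in $T^*M$. The function $(m,\xi)\mapsto u(m)$
generates the Hamiltonian flow $(m,\xi)\mapsto(m,\xi+s\,d_mu)$. Multiply it by a
compactly supported function equal to $1$ near the compact set
$\{(m,s\,d_mu)\mid m\in M,\ 0\le s\le1\}$. The resulting time-one map lies in
$\Ham_c(T^*M,d\lambda)$ and takes the zero section $\mathcal L$ onto $\mathcal L'$.
\end{proof}

\begin{Remark}\label{rmk:hausdorff}
The space $\Gr$ of \cite{EE} is the quotient of $U_+\cup U_-$, where
$U_-=\{\ell\mid\ell^-\in D_-\}$. The action on this union is asserted there to be
properly discontinuous, but it is not.

Write geodesics as pairs $(\ell^+,\ell^-)$. Given $p\in\Lambda$ and $o\in\Hyp$, choose
$\gamma_k\in\rho(\pi_1(M))$ with $\gamma_ko\to p$ and $\gamma_k^{-1}o\to q\in\Lambda$. By
the convergence property of isometries of $\Hyp$, we have $\gamma_kx\to p$ and
$\gamma_k^{-1}y\to q$ for all boundary points $x\ne q$ and $y\ne p$. For $x\in D_+$ and
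$y\neq p$ this gives
\[
\ell_k=(x,\gamma_k^{-1}y)\longrightarrow(x,q),\qquad
\gamma_k\ell_k=(\gamma_kx,y)\longrightarrow(p,y).
\]
If $y\in D_-$, the two limits lie in $U_+\cup U_-$ and in different orbits, so $\Gr$ is
not Hausdorff. Moreover, every boundary point of $U_+$ in $\G$ has the form $(p,y)$ with
$p\in\Lambda$. Hence $U_+$ is maximal among the connected invariant open sets on which
the action is properly discontinuous.

By Proposition \ref{prop:endpoints}, every Riemannian $\rho$-integrable submanifold of
$\Gr$ lies in the quotient of $D_+\times D_-$, so none is lost by passing to $\Gr^+$.
Our proof of the ``if'' part applies unchanged to $\Gr$. For the ``only if'' part, a
compactly supported function on $\Gr^+$ need not extend continuously by zero to $\Gr$.
The same difficulty arises in the cut-off step of \cite[Chapter 11]{EE}, and it is the
reason for stating Theorem \ref{thm:ham} in $\Gr^+$.
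\end{Remark}

\end{document}
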